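\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pp}{\mathfrak p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Fixed points for uncountable groups on acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the symmetric group of a set of cardinality at least $\aleph_\omega$ fixes a point
whenever it acts on a finite-dimensional contractible CW-complex. Hence every group embeds in a group with this
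fixed point property. For the symmetric group of a countably infinite set, the property is independent of ZFC.
We also show in ZFC that the least cardinality of a group which has the property and is not
finitely generated is $\aleph_{\omega+1}$. The proofs use higher limits over the ordinals $\omega_n$ to pass
from the fixed sets of finitely generated subgroups to the fixed set of the whole group.
\end{abstract}

\maketitle

\section{Introduction and definitions}

Given a discrete group $G$, a \emph{$G$-CW-complex} is a CW-complex on which $G$ acts by permuting the cells,
in such a way that an element preserving a cell fixes it pointwise. For a prime $p$, a complex is
\emph{mod-$p$ acyclic} if its reduced homology with coefficients in $\Ff_p$ is zero in every degree $\geq -1$.
Such a complex is nonempty. By Smith theory, the fixed set of a finite $p$-group $P$ in a finite-dimensional
mod-$p$ acyclic $P$-CW-complex is again mod-$p$ acyclic (see \cite[VII.10]{Brown}). We study the infinite groups
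which behave in a similar way.

\begin{defn}\label{def:Smith}
Let $\delta(G)$ denote the least dimension of a contractible $G$-CW-complex $X$ with $X^G=\emptyset$.
If there is no finite-dimensional complex of this kind, we put $\delta(G)=\infty$ and call $G$ a {\bf Smith group}.
We say that $G$ has {\bf property $(S_n)$} if, for every prime $p$ and every mod-$p$ acyclic $G$-CW-complex $X$
of dimension at most $n$, the fixed set $X^G$ is mod-$p$ acyclic.
\end{defn}

Note that property $(S_n)$ implies $\delta(G)>n$. Leary \cite{Leary} considered the invariant $\delta$ for
simplicial complexes, and recorded Kropholler's question whether any finitely generated groups other than
the finite $p$-groups have $\delta=\infty$. Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and
\'Swi\c atkowski \cite[Theorem 1.1]{ABJLMS} answered this question by embedding every countable group in a
finitely generated group which has $(S_n)$ for all $n$. Torsion-free Smith groups were later found by
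Fournier-Facio and Sun \cite{FFS}, and stronger fixed point properties were obtained by Petrosyan \cite{Petrosyan}.

All of these groups are finitely generated. A countable group which is not finitely generated acts on a tree
without a fixed point, so this is unavoidable among countable groups. It leaves open whether every Smith group
is finitely generated, and whether the embedding theorem holds for uncountable groups.

In dimension one the corresponding problem goes back to Serre \cite[I.6.1]{Serre}, since $\delta(G)>1$ is his
property FA. Koppelberg and Tits \cite{KT} found uncountable groups with this property. The group $\Sym(\Omega)$
of all permutations of an infinite set $\Omega$ is another example. Indeed, by theorems of Macpherson and Neumann \cite{MN}
and Bergman \cite{Bergman}, all its isometric actions have bounded orbits, so it even fixes a point
in every complete CAT(0) space. Corson and Shelah \cite{CS} constructed groups of cardinality $\aleph_1$
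with the same boundedness property. On a general contractible complex, however, a bounded orbit does not
produce a fixed point, and we know of no earlier example of an uncountable Smith group. Our first result gives such examples.

\begin{thm}\label{thm:Main1}
Let $n\geq 0$ and let $\Omega$ be a set with $|\Omega|\geq \aleph_n$. Then $\Sym(\Omega)$ has property $(S_n)$.
In particular, $\Sym(\Omega)$ is a Smith group when $|\Omega|\geq\aleph_\omega$, and every group embeds in a Smith group.
\end{thm}

When $\Omega$ is countable the answer depends on the axioms of set theory. Let $\pp$ denote the pseudo-intersection
number. It satisfies $\aleph_1\leq \pp\leq 2^{\aleph_0}$, and Martin's axiom implies $\pp=2^{\aleph_0}$ (see \cite{Blass}).

\begin{thm}\label{thm:Main2}
If $\pp\geq\aleph_n$, then $\Sym(\Nn)$ has property $(S_n)$. Under Martin's axiom we have
$$\delta(\Sym(\Nn))=\begin{cases} n+1 & \text{if } 2^{\aleph_0}=\aleph_n \text{ with } n<\omega,\\
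\infty & \text{if } 2^{\aleph_0}>\aleph_\omega.\end{cases}$$
\end{thm}

If ZFC is consistent, then Martin's axiom is consistent with $2^{\aleph_0}=\aleph_n$ for each $n\geq 1$, and with
$2^{\aleph_0}=\aleph_{\omega+1}$ (see \cite{MS}). Thus ZFC proves $\delta(\Sym(\Nn))\geq 2$, and every value in
$\{2,3,\dots,\infty\}$ is consistent with ZFC. In particular, ZFC does not decide whether $\Sym(\Nn)$ is a Smith group,
or even whether it always fixes a point on a contractible $2$-complex.

The symmetric groups in Theorem \ref{thm:Main1} have cardinality $2^{|\Omega|}$. By passing to suitable subgroups we
determine the size of the smallest examples, with no assumption beyond ZFC.

\begin{thm}\label{thm:Main3}
Let $n\geq 1$.
\begin{enumerate}
\item[(i)] A group $G$ with $\delta(G)>n$ is either finitely generated or of cardinality at least $\aleph_n$.
Every group of cardinality at most $\aleph_n$ embeds in a group of cardinality $\aleph_n$ with property $(S_n)$.
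\item[(ii)] A Smith group is either finitely generated or of cardinality at least $\aleph_{\omega+1}$.
Every group of cardinality at most $\aleph_{\omega+1}$ embeds in a group of cardinality $\aleph_{\omega+1}$
which has property $(S_m)$ for all $m$.
\end{enumerate}
\end{thm}

The proofs have a local part and a global part. Locally, we show that every finite set of permutations lies in a
finitely generated subgroup whose fixed set is acyclic. Globally, we show that if the intersection of these fixed sets
in an $n$-dimensional complex is not acyclic, then there are fewer than $\aleph_n$ proper cell stabilizers such that every
finite subset of the group lies in one of them. This step depends on Mitchell's theorem \cite{Mitchell} on higher limits over $\omega_n$.
The closest earlier result of this type that we know is due to Dicks, Kropholler, Leary and Thomas \cite{DKLT},
who showed that the classifying space for proper actions of a locally finite group of cardinality $\aleph_n$
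has least dimension $n+1$.

Section \ref{sect:Limits} contains the global statement, in a form which does not involve a group. In Section
\ref{sect:Reduction} we deduce a criterion for property $(S_n)$, and construct fixed point free actions from chains
of subgroups. The two hypotheses of the criterion are verified for symmetric groups in Sections \ref{sect:Generation}
and \ref{sect:Covering}, which completes the proofs of Theorems \ref{thm:Main1} and \ref{thm:Main2}.
Section \ref{sect:Smallest} is devoted to Theorem \ref{thm:Main3}.


\section{Higher limits and intersections of acyclic subcomplexes}\label{sect:Limits}

In this section all chain complexes have coefficients in a fixed field $k$, and acyclic means that the reduced
homology over $k$ vanishes. We write $\widetilde C_*(Y)$ for the augmented cellular chain complex of $Y$.

An inverse system $M$ over an ordinal $\lambda$ consists of vector spaces $M(\alpha)$, $\alpha<\lambda$, and compatible
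maps $M(\beta)\to M(\alpha)$ for $\alpha\leq\beta$. For $\gamma<\lambda$, let $F_\gamma$ be the system whose value is $k$
at each $\alpha\leq\gamma$, with identity maps, and zero elsewhere. Since $\Hom(F_\gamma,M)\cong M(\gamma)$, direct sums of
these systems are projective. If $P_*$ is a projective resolution of the constant system $\underline k$, then
${\varprojlim}^{i}M=H^i(\Hom(P_*,M))$. We need the following case of Mitchell's computation of the cohomological
dimension of a directed set.

\begin{pro}[Mitchell \cite{Mitchell}]\label{pro:Mitchell}
For every $n\geq 0$ there is an inverse system $M$ of $k$-vector spaces over $\omega_n$ with ${\varprojlim}^{n+1}M\neq 0$.
\end{pro}

A nonempty family of subcomplexes is called \emph{directed} if the intersection of any two members contains a member.

\begin{thm}\label{thm:Intersection}
Let $X$ be a CW-complex of dimension at most $n$, let $\cY$ be a directed family of acyclic subcomplexes of $X$, and let
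$Y_\infty=\bigcap_{Y\in\cY}Y$. If $Y_\infty$ is not acyclic, then there is a set $\mathcal E$ of fewer than $\aleph_n$ cells
of $X$, none of them in $Y_\infty$, such that every $Y\in\cY$ contains a cell of $\mathcal E$.
\end{thm}

\begin{proof}
Assume that there is no such set $\mathcal E$. Choose $j\geq -1$, a cycle $z\in\widetilde C_j(Y_\infty)$, and a cocycle
$\varphi:\widetilde C_j(Y_\infty)\to k$ with $\varphi(z)=1$. Extend $\varphi$ linearly to $\widetilde C_j(X)$.
Then $\varphi\circ\partial$ vanishes on $C_{j+1}(Y_\infty)$ and on boundaries, so it defines a relative cocycle
$\varepsilon: C_{j+1}(X,Y_\infty)\to k$.

Let $\Delta$ be the order complex of the poset of nonempty finite subsets of $\omega_n$. We construct a member
$Y_s\in\cY$ for each such subset $s$, and a chain $c(\sigma)\in C_{j+1+i}(Y_{s_0})$ for each simplex
$\sigma=(s_0\subset\dots\subset s_i)$ of $\Delta$. We write $Z_\alpha$ for the smallest subcomplex of $X$ which supports
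all the chains $c(\sigma)$ with $s_i\subseteq\alpha$. We require the following conditions.
\begin{enumerate}
\item[(a)] $Y_s\subseteq Y_t$ whenever $t\subseteq s$.
\item[(b)] $\partial c(\sigma)=z$ if $i=0$, and $\partial c(\sigma)=c(\partial\sigma)$ if $i>0$.
\item[(c)] $Y_{\{\alpha\}}\cap Z_\alpha\subseteq Y_\infty$ for all $\alpha<\omega_n$.
\end{enumerate}
Suppose that the choices involving only subsets of $\alpha$ have been made. Every cell lies in a finite subcomplex, so
$Z_\alpha$ has fewer than $\aleph_n$ cells. By our assumption we can choose $Y_{\{\alpha\}}$ satisfying (c).
Since $\cY$ is directed, we can choose the remaining $Y_s$ with $\max s=\alpha$ by induction on $|s|$, so that (a) holds.
Finally we choose $c(\sigma)$ for $\max s_i=\alpha$ by induction on $i$. The chain prescribed in (b) is a cycle of
$\widetilde C_*(Y_{s_0})$, hence it is a boundary there. This completes the construction.

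Put $Z=\bigcup_\alpha Z_\alpha$. For a cell $e$ of $Z$ which is not in $Y_\infty$, let
$$h(e)=\sup\{\beta<\omega_n \ |\ e\subseteq Y_{\{\beta\}}\},$$
with $\sup\emptyset=0$. By (c) we have $h(e)<\omega_n$. Let $W^\alpha$ be the union of $Y_\infty$ and of those cells
$e$ for which $h(e)\geq\alpha$. This is a subcomplex, because $Z$ and all the $Y_{\{\beta\}}$ are subcomplexes.
For $i\geq 0$, the inclusions make
$$D_i(\alpha)=C_{j+1+i}(W^\alpha,Y_\infty)$$
into an inverse system over $\omega_n$. It is the direct sum of the systems $F_{h(e)}$ over the $(j+1+i)$-cells $e$ of $Z$ outside
$Y_\infty$. Thus $D_*$ is a nonnegative complex of projectives, with augmentation $\varepsilon:D_0\to\underline k$,
and $D_{n+1}=0$.

Let $\Delta^\alpha\subseteq\Delta$ be the order complex of the nonempty finite subsets of $[\alpha,\omega_n)$, and put
$P_*(\alpha)=C_*(\Delta^\alpha)$. Each $\Delta^\alpha$ is contractible, and a simplex $(s_0\subset\dots\subset s_i)$
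lies in $\Delta^\alpha$ exactly when $\alpha\leq\min s_i$. Hence $P_*$ is a projective resolution of $\underline k$.
If $\sigma$ lies in $\Delta^\alpha$, then $c(\sigma)$ is supported in $Z\cap Y_{\{\beta\}}\subseteq W^\alpha$ for any $\beta\in s_0$.
So (b) shows that $c$ defines a chain map $P_*\to D_*$ over $\underline k$.

By the comparison theorem there is a chain map $\psi:D_*\to P_*$ over $\underline k$, and $\psi\circ c$ is chain homotopic to the identity.
Since $\psi\circ c$ is zero in degree $n+1$, we obtain ${\varprojlim}^{n+1}M=0$ for every $M$.
This contradicts Proposition \ref{pro:Mitchell}.
\end{proof}


\section{Reduction to covers by proper subgroups}\label{sect:Reduction}

We now apply Theorem \ref{thm:Intersection} to fixed sets. In the second part of the section we give the construction
which provides all our upper bounds for $\delta(G)$.

\subsection{A criterion for property $(S_n)$}

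The following definition and lemma are taken from \cite{ABJLMS}, where they are stated for generating elements in
place of generating subgroups. A similar argument appears in \cite{Leary}.

\begin{defn}
A group $K$ is \textbf{$(n,p)$-generated} if it is generated by $n+2$ subgroups, any $n+1$ of which generate a finite $p$-group.
A group $G$ is \textbf{locally $(n,p)$-generated} if every finite subset of $G$ lies in an $(n,p)$-generated subgroup.
\end{defn}

\begin{lem}\label{lem:Helly}
If $K$ is $(n,p)$-generated and $X$ is a mod-$p$ acyclic $K$-CW-complex of dimension at most $n$, then $X^K$ is mod-$p$ acyclic.
\end{lem}

\begin{proof}
Let $m=n+2$ and let $K_1,\dots,K_m$ be the given subgroups. For $I\subseteq\{1,\dots,m\}$ put $X_I=\bigcap_{i\in I}X^{K_i}$.
The Mayer--Vietoris sequence of chain complexes over $\Ff_p$
$$0\to \widetilde C_*(X^K)\to\bigoplus_{|I|=m-1}\widetilde C_*(X_I)\to\cdots\to\widetilde C_*(X)\to
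C_*\Bigl(X,\bigcup_i X^{K_i}\Bigr)\to 0$$
is exact. By Smith theory the $m$ terms with $|I|<m$ have zero homology. Therefore
$\widetilde H_j(X^K)\cong H_{j+m}(X,\bigcup_i X^{K_i})$. This group is zero for all $j\geq -1$, because $j+m>n$.
\end{proof}

\begin{defn}
A \textbf{cover} of a group $G$ is a family of proper subgroups such that every finite subset of $G$ lies in one of them.
The \textbf{covering number} $\cov(G)$ is the least cardinality of a cover. If there is no cover, we regard $\cov(G)$ as
larger than every cardinal.
\end{defn}

Note that a cover is always infinite, since from a finite family we could choose one element outside each member.

\begin{pro}\label{pro:Criterion}
If $G$ is locally $(n,p)$-generated for every prime $p$ and $\cov(G)\geq\aleph_n$, then $G$ has property $(S_n)$.
\end{pro}

\begin{proof}
Let $X$ be a mod-$p$ acyclic $G$-CW-complex of dimension at most $n$, and let $\cY$ consist of the fixed sets of the
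$(n,p)$-generated subgroups of $G$. They are mod-$p$ acyclic by Lemma \ref{lem:Helly}. These subgroups are finitely generated,
so any two of them lie in a third. Hence $\cY$ is directed, and its intersection is $X^G$.
If $X^G$ is not mod-$p$ acyclic, then Theorem \ref{thm:Intersection} gives a set $\mathcal E$ of fewer than $\aleph_n$ cells outside $X^G$
such that every finite subset of $G$ fixes one of them. The stabilizers of these cells form a cover of $G$, a contradiction.
\end{proof}

\subsection{Actions defined by chains of subgroups}

For $n=0$ the next statement is due to Serre \cite[I.6.1]{Serre}. The general case is a variant of the
construction for locally finite groups in \cite{DKLT}. We include a proof because we need the exact dimension.

\begin{pro}\label{pro:Chain}
If $G$ is the union of an increasing chain $(G_\alpha)_{\alpha<\omega_n}$ of proper subgroups, then $\delta(G)\leq n+1$.
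\end{pro}

\begin{proof}
By a \emph{model} for an ordinal $\gamma>0$ we mean a CW-complex $B$ with a height function $h$ from its cells to $\gamma$,
such that for each $\alpha<\gamma$ the cells of height at least $\alpha$ form a contractible subcomplex $B^\alpha$.
A map or a homotopy between models is \emph{filtered} if it respects these subcomplexes. If $A$ and $B$ are models
for $\gamma$, then there is a cellular filtered map $A\to B$, and any two filtered maps are filtered homotopic.
This follows by induction over the skeleta of $A$, extending over each cell $e$ inside the contractible complex $B^{h(e)}$.

We claim that $\omega_n$ has a model of dimension at most $n+1$, and argue by induction on $n$. Every ordinal $0<\gamma<\omega_n$
has a model $A(\gamma)$ of dimension at most $n$. For a successor ordinal we take a point of maximal height. For a
limit ordinal we transport a model for its cofinality along an increasing cofinal map.

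We now build an increasing sequence of models $B(\gamma)$ for $0<\gamma\leq\omega_n$, starting with a point and taking unions at
limit ordinals. Let $B(\gamma+1)$ be the mapping cone of a cellular filtered map $A(\gamma)\to B(\gamma)$. The cone point is given height $\gamma$,
and the cone on a cell $e$ is given height $h(e)$. For $\alpha<\gamma$, the complex $B(\gamma+1)^\alpha$ is the mapping cone of a
map between contractible complexes, so it is contractible. Thus $B(\gamma+1)$ is a model of dimension at most $n+1$, and the claim follows.

For a model $B$ for $\omega_n$, let $X(B)$ be the quotient of $G\times B$ in which $(g,x)$ and $(g',x)$ are identified
when $x$ lies in an open cell $e$ with $g^{-1}g'\in G_{h(e)}$. This is a $G$-CW-complex of the same dimension as $B$,
and all its stabilizers are proper subgroups. Filtered maps and homotopies induce maps and homotopies of these complexes, so
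the homotopy type of $X(B)$ does not depend on $B$. One model is the order complex of $\omega_n$, with
$h(\alpha_0<\dots<\alpha_i)=\alpha_0$. For this model $X(B)$ is the order complex of the directed poset of pairs
$(\alpha,gG_\alpha)$, which is contractible. Hence $X(B(\omega_n))$ is the required complex.
\end{proof}

\begin{cor}\label{cor:Upper}
Let $G$ be a group which is not finitely generated. If $|G|\leq\aleph_n$, then $\delta(G)\leq n+1$.
If $|G|\leq\aleph_\omega$, then $\delta(G)$ is finite.
\end{cor}

\begin{proof}
Let $\mu$ be the least cardinality of a generating set. Then $G$ is the union of a chain of subgroups, each generated by fewer than $\mu$
elements, whose length is the cofinality of $\mu$. This cofinality is $\aleph_k$, where $k\leq n$ in the first case and $k<\omega$ in the second.
Now apply Proposition \ref{pro:Chain}.
\end{proof}


\section{Generating symmetric groups by $p$-subgroups}\label{sect:Generation}

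The aim of this section is to show that an infinite symmetric group is locally $(n,p)$-generated for all $n$ and $p$.
For $A\subseteq\Omega$ we regard $\Sym(A)$ as the group of permutations of $\Omega$ supported in $A$.
Permutations act on the left, and $[a,b]=aba^{-1}b^{-1}$. We begin with a well-known lemma (see \cite{DNT}, \cite{MN}).

\begin{lem}\label{lem:Overlap}
If $\Omega=A\cup B$ is infinite and $|A\cap B|=|\Omega|$, then $\Sym(\Omega)$ is generated by $\Sym(A)$ and $\Sym(B)$.
\end{lem}

\begin{proof}
Let $\kappa=|\Omega|$, $C=A\cap B$, and $g\in\Sym(\Omega)$. By symmetry we may assume that $|gC\cap A|=\kappa$.
Put $A'=A\setminus B$. Choose $D\subseteq gC\cap A$ with $|D|=|A'|$ and $|(gC\cap A)\setminus D|=\kappa$, and choose
$a\in\Sym(A)$ with $aD=A'$. Then $agA'\subseteq B$ and $|B\setminus agA'|=\kappa$. So there is $b\in\Sym(B)$ with
$bagA'\subseteq C$ and $|C\setminus bagA'|=\kappa$. Now we can find $a'\in\Sym(A)$ such that $a'bag$ fixes $A'$ pointwise,
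which means that $a'bag\in\Sym(B)$.
\end{proof}

For an abelian group $V$, a \emph{shear} of $V\times V$ is a permutation of the form $(x,y)\mapsto(x+f(y),y)$ or
$(x,y)\mapsto(x,y+f(x))$, where $f:V\to V$ is an arbitrary function. Ab\'ert and Keleti \cite{AK} proved that every
permutation of the real plane is a product of a bounded number of shears (see also Komj\'ath \cite{Komjath}).
We only need the following weaker statement.

\begin{lem}\label{lem:Shears}
If $V$ is an infinite abelian group, then the shears generate $\Sym(V\times V)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by the shears, let $\kappa=|V|$, and let $L=V\times\{0\}$. For any $\phi\in\Sym(V)$, there
are three shears which act by
$$(x,0)\mapsto(x,\phi x)\mapsto(\phi x,\phi x)\mapsto(\phi x,0).$$
So every permutation of $L$ is induced by an element of $\Gamma$, and hence $\Gamma\cap\Sym(L)$ is normal in $\Sym(L)$.
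This subgroup contains a shear which moves every point of $L$. By Baer's theorem \cite{Baer}, the elements of a proper normal
subgroup of $\Sym(L)$ move fewer than $\kappa$ points. Therefore $\Sym(L)\leq\Gamma$.

Choose a well-ordering $\preceq$ of $V$ of type $\kappa$. Let $A=\{(x,y)\,|\,x\preceq y\}$ and $A_y=\{x\,|\,x\preceq y\}$.
We can define $f(y)$ recursively so that the sets $A_y+f(y)$ are pairwise disjoint, because at most $|A_y|^3<\kappa$
values are excluded at the stage $y$. The image of $A$ under the shear $(x,y)\mapsto(x+f(y),y)$ meets each set $\{x\}\times V$ in at most
one point, so a second shear takes it into $L$. This gives $\Sym(A)\leq\Gamma$. By symmetry $\Sym(B)\leq\Gamma$, where
$B=\{(x,y)\,|\,y\preceq x\}$. The result now follows from Lemma \ref{lem:Overlap}.
\end{proof}

Next we arrange shears around a cycle. The same pattern underlies the usual generation of elementary matrix
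groups by cyclically arranged root subgroups, and it was used with polynomial maps by Caprace and Kassabov \cite{CK}.

\begin{pro}\label{pro:Local}
For every infinite set $\Omega$, every $n\geq 0$, and every prime $p$, the group $\Sym(\Omega)$ is locally $(n,p)$-generated.
\end{pro}

\begin{proof}
Let $m=n+2$ and $\kappa=|\Omega|$. We identify $\Omega$ with $V^m$, where $V$ is an $\Ff_p$-vector space of cardinality $\kappa$,
and read the indices modulo $m$. For $i\neq j$ and a function $f:V\to V$, let $t_{ij}(f)$ be the permutation which adds $f(x_j)$
to the coordinate $x_i$. Let $E_i$ be the group of all permutations $t_{i,i+1}(f)$, and let $\Gamma=\langle E_1,\dots,E_m\rangle$.

The groups $E_1,\dots,E_{m-1}$ lie in the group of all permutations of the form
$$(x_i)_{1\leq i\leq m}\mapsto \bigl(x_i+f_i(x_{i+1},\dots,x_m)\bigr)_{1\leq i\leq m}.$$
The kernels of its actions on the final segments of coordinates form a finite normal series with elementary abelian
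$p$-groups as factors. So it is a locally finite $p$-group. By cyclic symmetry, any $m-1$ of the groups $E_i$ generate
a locally finite $p$-group. A finite subset of $\Gamma$ lies in $\langle K_1,\dots,K_m\rangle$ for some finite subgroups
$K_i\leq E_i$, and this group is $(n,p)$-generated. It remains to prove that $\Gamma=\Sym(V^m)$.

For distinct indices $i,j,l$ we have $[t_{ij}(\id),t_{jl}(f)]=t_{il}(f)$. Induction on $d$ gives $t_{i,i+d}(f)\in\Gamma$ for
$1\leq d\leq m-1$. Thus $\Gamma$ contains every $t_{ij}(f)$.

We show by induction on $r\geq 2$ that $\Gamma$ contains $\Sym(V^r)$, acting on the first $r$ coordinates.
For $r=2$ this is Lemma \ref{lem:Shears}. Assume that it holds for some $r<m$. Put $W=V^r$, and write the points of $V^{r+1}$ as
$(w,x)\in W\times V$. Every map $(w,x)\mapsto(w+f(x),x)$ is a product of permutations $t_{i,r+1}(f_i)$, so it lies in $\Gamma$.
Conjugating $t_{r+1,1}(\id)$ by elements of $\Sym(W)$, we also obtain the map
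$$(w,x)\mapsto(w,x+F(w))$$
for every function $F:W\to V$ which takes each value in $V$ exactly $\kappa$ times.

An arbitrary function $F:W\to V$ is a sum $F_1+F_2$ of two functions of this kind. To see this, split $W$ into sets $W_1$ and $W_2$ of
cardinality $\kappa$, choose $F_i$ on $W_i$ so that it takes each value $\kappa$ times, and let the equation $F=F_1+F_2$ determine the other values.
Hence $\Gamma$ contains all shears of $W\times V$. Since $W\cong V$, Lemma \ref{lem:Shears} gives $\Sym(V^{r+1})\leq\Gamma$.
\end{proof}


\section{Covering numbers of symmetric groups}\label{sect:Covering}

Macpherson and Neumann \cite{MN} proved that $\Sym(\Omega)$ is not the union of a chain of at most $|\Omega|$ proper subgroups.
A cover need not be a chain, and the following example shows that their bound fails for covers.

\begin{ex}
Every finite set of permutations of $\omega_1$ preserves some nonzero countable ordinal. The setwise stabilizers
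of these ordinals therefore form a cover of $\Sym(\omega_1)$ of cardinality $\aleph_1$. \qed
\end{ex}

In this section we obtain lower bounds for covering numbers from the following notion.

\begin{defn}\label{def:Decoding}
Let $\lambda$ be an infinite cardinal. A family $(x_\xi)_{\xi<\lambda}$ of elements of a group $G$ is a \textbf{decoding family} if, for every
$\eta<\lambda$ and every family $(T_\xi)_{\xi<\eta}$ of finite subsets of $G$, there is a finite set $R\subseteq G$ such that
$T_\xi\subseteq\langle R,x_\xi\rangle$ for all $\xi<\eta$.
\end{defn}

\begin{lem}\label{lem:Decoding}
If $G$ has a decoding family of length $\lambda$, then $\cov(G)\geq\lambda$.
\end{lem}

\begin{proof}
Suppose that $\kappa=\cov(G)<\lambda$, and let $(H_\alpha)_{\alpha<\kappa}$ be a cover. Recall that $\kappa$ is infinite.
By the minimality of $\kappa$, for each $\beta<\kappa$ there is a finite set $T_\beta$ which is not contained in any $H_\alpha$ with $\alpha\leq\beta$.
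For each $\eta<\kappa^+$, choose an injection $e_\eta:\eta\to\kappa$ and a finite set $R_\eta$ with
$$T_{e_\eta(\xi)}\subseteq\langle R_\eta,x_\xi\rangle\quad\text{for all }\xi<\eta.$$
Every set $R_\eta\cup\{x_\eta\}$ lies in a member of the cover. Hence there are $\alpha<\kappa$ and a set $A\subseteq\kappa^+$ of cardinality
$\kappa^+$ such that $R_\eta\cup\{x_\eta\}\subseteq H_\alpha$ for all $\eta\in A$. Choose $\eta\in A$ with $|A\cap\eta|=\kappa$.
Since $e_\eta$ is injective, some $\xi\in A\cap\eta$ satisfies $e_\eta(\xi)\geq\alpha$. But $T_{e_\eta(\xi)}\subseteq H_\alpha$, a contradiction.
\end{proof}

\subsection{A commutator construction}

We use Galvin's theorem \cite{Galvin} that every countable subset of an infinite symmetric group lies in a subgroup generated by two elements.
It simplifies the verification of Definition \ref{def:Decoding} as follows.

\begin{lem}\label{lem:Simplify}
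Let $\Omega$ be infinite, and let $\Omega_0\subseteq\Omega$ satisfy $|\Omega_0|=|\Omega\setminus\Omega_0|$. Let $(x_\xi)_{\xi<\lambda}$ be a family in
$\Sym(\Omega)$. Suppose that for every $\eta<\lambda$ and every family $(g_\xi)_{\xi<\eta}$ in $\Sym(\Omega_0)$, there is a countable set
$R\subseteq\Sym(\Omega)$ with $g_\xi\in\langle R,x_\xi\rangle$ for all $\xi<\eta$. Then $(x_\xi)_{\xi<\lambda}$ is a decoding family.
\end{lem}

\begin{proof}
Choose a permutation $t$ with $\Omega_0\cup t\Omega_0=\Omega$ and $|\Omega_0\cap t\Omega_0|=|\Omega|$. Let finite sets $T_\xi$, $\xi<\eta$, be given.
By Lemma \ref{lem:Overlap} there are elements $g_{\xi,r}\in\Sym(\Omega_0)$, $r<\omega$, with $T_\xi\subseteq\langle t,g_{\xi,0},g_{\xi,1},\dots\rangle$.
Applying the hypothesis for each fixed $r$ gives countable sets $R_r$. By Galvin's theorem, $\{t\}\cup\bigcup_r R_r$ lies in the
subgroup generated by a finite set $R$, and this set has the required property.
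\end{proof}

The decoding families come from a commutator calculation of the kind introduced by B.~H. Neumann and H. Neumann \cite{NN}.
Write $\Omega=\Sigma\times\Zz\times(J_0\sqcup J_1)$, where $|\Sigma|=|\Omega|$ and $J_0\neq\emptyset$. We call $\Sigma\times\Zz\times\{j\}$ the $j$-th block, and put
$\Omega_0=\Sigma\times\{0\}\times J_0$. Consider the following permutations.
\begin{enumerate}
\item[(1)] The permutation $b$ adds $1$ to the $\Zz$-coordinate on the blocks indexed by $J_0$, and fixes all other points.
\item[(2)] For a family $\gamma=(\gamma_j)_{j\in J_1}$ in $\Sym(\Sigma)$, the permutation $a_\gamma$ acts as $\gamma_j$ on
$\Sigma\times\{r\}\times\{j\}$ for $r\geq 0$ and $j\in J_1$, and fixes all other points.
\item[(3)] For an injection $u:J_0\to J_1$, the involution $x_u$ exchanges $(v,r,j)$ and $(v,r,u(j))$ for all $v\in\Sigma$, $r\in\Zz$ and $j\in J_0$, and fixes all other points.
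\end{enumerate}

\begin{lem}\label{lem:Commutator}
The commutator $[x_ua_\gamma x_u,b]$ is supported in $\Omega_0$, and it acts as $\gamma_{u(j)}$ on $\Sigma\times\{0\}\times\{j\}$ for each $j\in J_0$.
\end{lem}

\begin{proof}
Both $a=x_ua_\gamma x_u$ and $b$ preserve every block, and $b$ is trivial on the blocks indexed by $J_1$. On the block $j\in J_0$, the
permutation $a$ acts as $\gamma_{u(j)}$ on the levels $r\geq 0$, and $ba^{-1}b^{-1}$ acts as $\gamma_{u(j)}^{-1}$ on the levels $r\geq 1$.
Each of them is trivial on its remaining levels.
\end{proof}

\begin{pro}\label{pro:Large}
If $|\Omega|=\lambda$ is infinite, then $\Sym(\Omega)$ has a decoding family of length $\lambda$ consisting of distinct elements.
\end{pro}

\begin{proof}
Take $J_0$ to be a point and $J_1=\lambda$, so that $\Omega_0$ is a copy of $\Sigma$. Let $x_\xi=x_u$, where $u$ has the value $\xi$.
Given $(g_\xi)_{\xi<\eta}$ in $\Sym(\Omega_0)$, put $\gamma_\xi=g_\xi$ for $\xi<\eta$, and $\gamma_\xi=1$ otherwise.
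Then $g_\xi\in\langle a_\gamma,b,x_\xi\rangle$ by Lemma \ref{lem:Commutator}, and Lemma \ref{lem:Simplify} applies.
\end{proof}

Now we can prove the first theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:Main1}]
By Proposition \ref{pro:Large} and Lemma \ref{lem:Decoding} we have $\cov(\Sym(\Omega))\geq|\Omega|\geq\aleph_n$.
Property $(S_n)$ follows from Propositions \ref{pro:Local} and \ref{pro:Criterion}. The last statement holds because a group $H$
embeds in $\Sym(\Omega)$ whenever $|\Omega|\geq|H|$.
\end{proof}

\subsection{The symmetric group of a countable set}

We need two standard facts about the cardinal $\pp$ (see \cite{Blass}). First, any family of fewer than $\pp$ functions $\omega\to\omega$ is eventually
dominated by a single function. Second, by a theorem of Bell \cite{Bell}, for any family of fewer than $\pp$ dense subsets of a $\sigma$-centered poset,
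there is a filter which meets all of them. Here a poset is \emph{$\sigma$-centered} if it is a countable union of subsets, in each of which
any finitely many elements have a common lower bound in the poset.

\begin{lem}\label{lem:Tables}
Let $\eta<\pp$, and let $(\rho_\xi)_{\xi<\eta}$ be distinct elements of $\{0,1\}^\omega$. Let $Q_0,Q_1,\dots$ be nonempty finite sets, and let
$f_\xi\in\prod_i Q_i$ for each $\xi<\eta$. Then there are integers $k_0<k_1<\cdots$ and functions $\theta_i:\{0,1\}^{k_i}\to Q_i$ such that,
for each $\xi<\eta$, we have $\theta_i(\rho_\xi|_{k_i})=f_\xi(i)$ for all but finitely many $i$.
\end{lem}

\begin{proof}
Consider the pairs $(q,F)$, where $q=((k_i,\theta_i))_{i<|q|}$ is a finite sequence of this form and $F\subseteq\eta$ is finite.
We declare $(q',F')\leq(q,F)$ if $q'$ extends $q$, if $F'\supseteq F$, and if the new terms of $q'$ satisfy
$\theta_i(\rho_\xi|_{k_i})=f_\xi(i)$ for all $\xi\in F$. There are countably many sequences $q$, and finitely many pairs with the same $q$ have
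a common lower bound. So this poset is $\sigma$-centered.

For each $\xi<\eta$, the pairs with $\xi\in F$ form a dense set. For each $m$, the pairs with $|q|\geq m$ also form a dense set. Indeed, we can add a term
to $q$ by choosing $k_i$ so large that the restrictions $\rho_\xi|_{k_i}$, $\xi\in F$, are distinct. Take a filter which meets all these dense sets.
The union of its first components is an infinite sequence $((k_i,\theta_i))_{i<\omega}$. If $(q,F)$ is in the filter and $\xi\in F$, then the
required equation holds for all $i\geq|q|$.
\end{proof}

\begin{pro}\label{pro:Countable}
If $\Omega$ is countably infinite, then $\Sym(\Omega)$ has a decoding family of length $\pp$.
\end{pro}

\begin{proof}
Take $J_0=\omega$, and let $J_1$ be the set of finite binary sequences. Choose distinct elements $\rho_\xi\in\{0,1\}^\omega$ for $\xi<\pp$.
Let $x_\xi=x_u$, where $u(k)=\rho_\xi|_k$. We verify the hypothesis of Lemma \ref{lem:Simplify} for a family $(g_\xi)_{\xi<\eta}$ in $\Sym(\Omega_0)$
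with $\eta<\pp$. We include all permutations of finite support in the countable set $R$. If every $g_\xi$ is written as a product of two factors, then
it is enough to treat the two families of factors separately. Every cycle, and hence every permutation, is a product of two permutations whose squares are trivial.
So we may assume that $g_\xi^2=1$.

Identify $\Omega_0$ with $\omega$. Choose a function $f$ with $f(m)>m$ which eventually dominates each of the functions
$m\mapsto 1+\max_{l\leq m}g_\xi(l)$. Put $m_0=0$, $m_{i+1}=f(m_i)$, and $I_i=[m_i,m_{i+1})$. For each $\xi$, all but finitely many of the
transpositions of $g_\xi$ are supported in a set of the form $I_i\cup I_{i+1}$. Thus, up to a permutation of finite support, $g_\xi$ is the product of
a permutation preserving all the sets $I_{2i}\cup I_{2i+1}$ and a permutation preserving $I_0$ and all the sets $I_{2i+1}\cup I_{2i+2}$.
We may therefore assume that there is a partition of $\Omega_0$ into finite sets $D_0,D_1,\dots$, each preserved by every $g_\xi$.

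Apply Lemma \ref{lem:Tables} with $Q_i=\Sym(D_i)$ and $f_\xi(i)=g_\xi|_{D_i}$. Since $\Omega\setminus\Omega_0$ is infinite, there is
$w\in\Sym(\Omega)$ which maps each $D_i$ into $\Sigma\times\{0\}\times\{k_i\}$. For a binary sequence $s$ of length $k_i$, let $\gamma_s\in\Sym(\Sigma)$ be the
permutation which $w\,\theta_i(s)\,w^{-1}$ induces on this copy of $\Sigma$. For all other sequences put $\gamma_s=1$. By Lemma \ref{lem:Commutator},
the permutations $[x_\xi a_\gamma x_\xi,b]$ and $wg_\xi w^{-1}$ agree outside a finite set. So it suffices to add $a_\gamma$, $b$ and $w$ to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
Proposition \ref{pro:Countable} and Lemma \ref{lem:Decoding} give $\cov(\Sym(\Nn))\geq\pp$. The first statement now follows from
Propositions \ref{pro:Local} and \ref{pro:Criterion}. Under Martin's axiom we have $\pp=2^{\aleph_0}=|\Sym(\Nn)|$.
If this cardinal is $\aleph_n$, then $\delta(\Sym(\Nn))>n$ by the first statement, and $\delta(\Sym(\Nn))\leq n+1$ by Corollary \ref{cor:Upper}.
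If it is larger than $\aleph_\omega$, then $(S_n)$ holds for all $n$.
\end{proof}

\begin{rem}
These arguments do not determine $\delta(\Sym(\Omega))$ when $|\Omega|=\aleph_n$ with $1\leq n<\omega$.
If $2^{\aleph_n}=\aleph_{n+1}$, then Theorem \ref{thm:Main1} and Corollary \ref{cor:Upper} show that it is either $n+1$ or $n+2$.
\end{rem}


\section{Smith groups of smallest cardinality}\label{sect:Smallest}

In this section we combine decoding families with colorings of pairs of ordinals. Such colorings were used by Corson and Shelah \cite{CS}
to construct groups all of whose isometric actions have bounded orbits.

For an infinite cardinal $\lambda$, the relation $\lambda\nrightarrow[\lambda]^2_\lambda$ means that there is a coloring of the pairs
$\xi<\eta<\lambda$ with $\lambda$ colors such that every subset of $\lambda$ of cardinality $\lambda$ contains a pair of each color.
It holds in ZFC when $\lambda$ is the successor of a regular cardinal, by Todor\v cevi\'c \cite{Todorcevic}, and when
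$\lambda=\aleph_{\omega+1}$, by Shelah \cite{Shelah} (see also \cite{Eisworth}).

\begin{thm}\label{thm:Embedding}
Let $\lambda$ be a regular uncountable cardinal with $\lambda\nrightarrow[\lambda]^2_\lambda$. Then every group $H$ of cardinality at most $\lambda$
embeds in a group $G$ of cardinality $\lambda$ which has property $(S_n)$ for every $n$ with $\aleph_n\leq\lambda$.
\end{thm}

\begin{proof}
Fix a coloring $c$ as above, with $\lambda\times\lambda$ as the set of colors. We regard $H$ as a subgroup of $\Sym(\lambda)$, and let
$(x_\xi)_{\xi<\lambda}$ be the decoding family of Proposition \ref{pro:Large}. We construct an increasing chain $(G_\eta)_{\eta<\lambda}$ of
subgroups of $\Sym(\lambda)$, each of cardinality $\lambda$ and each with a chosen enumeration $G_\eta=\{g_{\eta,i}\,|\,i<\lambda\}$.
Let $G_0$ be generated by $H$ and all the $x_\xi$, and take unions at limit ordinals.

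Suppose that $G_\alpha$ is defined for all $\alpha\leq\eta$. By Definition \ref{def:Decoding} there is a finite set $R_\eta$ such that
\begin{equation}\label{eqn:Code}
g_{\alpha,i}\in\langle R_\eta,x_\xi\rangle\quad\text{whenever }\ \xi<\eta,\ \ c(\xi,\eta)=(\alpha,i)\ \text{ and }\ \alpha\leq\eta.
\end{equation}
For each finite set $T\subseteq G_\eta$ and each pair $(n,p)$, use Proposition \ref{pro:Local} to choose an $(n,p)$-generated subgroup
of $\Sym(\lambda)$ containing $T$. Let $G_{\eta+1}$ be generated by these $\lambda$ many finitely generated subgroups together with $R_\eta$.

The group $G=\bigcup_\eta G_\eta$ has cardinality $\lambda$, and it is locally $(n,p)$-generated for all $n$ and $p$.
By Proposition \ref{pro:Criterion} it is enough to show that $\cov(G)\geq\lambda$. Suppose that $G$ has a cover of smaller cardinality.
Since $\lambda$ is regular, one member $K$ of this cover contains $R_\eta\cup\{x_\eta\}$ for all $\eta$ in a set $A$ of cardinality $\lambda$.
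Given $\alpha,i<\lambda$, there are $\xi<\eta$ in $A\setminus\alpha$ with $c(\xi,\eta)=(\alpha,i)$. Then (\ref{eqn:Code}) gives $g_{\alpha,i}\in K$.
Hence $K=G$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main3}]
The lower bounds on the cardinalities follow from Corollary \ref{cor:Upper}. The embedding statements are the cases $\lambda=\aleph_n$ and
$\lambda=\aleph_{\omega+1}$ of Theorem \ref{thm:Embedding}.
\end{proof}


\end{document}
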